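# Growth determines firefighting on transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, the budget needed to contain a fire on any vertex-transitive graph. If $v$ is the growth function, the critical total number of firefighters by time $n$ is $v(n)/n$, up to rescaling. Conversely, the budgets that suffice determine the growth type. In particular, the critical exponent of Grigorchuk's group is $0.7674\ldots$, which answers a question of Amir, Baldasso and Kozma in the negative. Under subexponential growth, the same threshold governs saving a positive proportion of the graph, and no family of sets below this threshold can coarsely separate the graph. We also show that every Cayley graph contains a spherically symmetric tree with the same lower growth exponent.

## 1. Introduction

A *transitive graph* is an infinite, connected, locally finite, vertex-transitive graph $G$. Fix a vertex $o$. For real $r\ge0$, let $B(x,r)$ be the closed ball, and put $B(r)=B(o,r)$, $v(r)=|B(r)|$ and $\ell(r)=\log v(r)$. The *lower growth exponent* is
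$$\alpha(G)=\liminf_{n\to\infty}\frac{\log\log v(n)}{\log n}\in[0,1].$$

A *budget* is a sequence $f(1),f(2),\dots$ of nonnegative integers, and we write $F(n)=f(1)+\dots+f(n)$. In Hartnell's game, a finite set $K_0$ is initially on fire. In round $n$, at most $f(n)$ vertices that are not burning are protected, and then the fire spreads to all its unprotected neighbours. Both states are permanent.

Let $K_n$ and $W_n$ be the sets of all burning and all protected vertices after round $n$. Let $U$ be the set of vertices that never burn. The graph has

* *$f$-containment* if, for every $K_0$, some strategy makes $U$ cofinite;
* *strong $f$-retainment* [2] if, for every $K_0$, some strategy gives $\liminf |U\cap B(n)|/v(n)>0$;
* *$f$-retainment* [15] if, for every $K_0$, some strategy gives $U$ *full growth*, meaning that $|U\cap B(Lm)|\ge v(m)$ for some integer $L$ and all large $m$.

By (2.2) below, full growth is the usual condition that $U$ and $G$ have equivalent growth functions. Each of the three properties implies the next.

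### Previous results

For polynomial growth of degree $d\ge2$, a budget $Cn^{d-2}$ gives containment (Develin–Hartke [9] for $\mathbb Z^d$, and Dyer, Martínez-Pedroza and Thorne [11] in general). Amir, Baldasso and Kozma [1] proved that $o(n^{d-2})$ does not suffice on Cayley graphs. For Cayley graphs of exponential growth, Lehner [13] proved that the critical exponential rate is the growth rate.

Intermediate growth remained open. If $v(n)\succeq\exp(n^a)$, the general bound of [1] excludes budgets $\exp(n^\beta)$ only for $\beta<a/(1+a)$. For Grigorchuk's group, [1] reaches the exponent $1/2$ and asks whether it is sharp.

Amir and Yang [3] found the critical exponent for a family of permutational wreath products, by constructing large spherically symmetric trees in them. Lehner's method rests on Furstenberg's theorem on subperiodic trees, whose analogue for intermediate growth is false (Tang [17]).

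Amir, Baldasso, Gerasimova and Kozma [2] proved sharp lower bounds for retainment on groups of polynomial growth, and on certain direct and wreath products of exponential growth.

### New results

Our main theorem needs no assumption on the growth and no regularity of the budget.

**Theorem 1.** *Let $G$ be a transitive graph and $f$ a budget.*

*(a) If $nF(n)\le\frac12 v(n/4)$ for all large $n$, then $G$ does not have $f$-containment.*

*(b) If $nF(n)\ge 2v(2n)$ for infinitely many $n$, then $G$ has $f$-containment.*

Part (b) is the familiar strategy of protecting a sphere. Part (a) says that, up to rescaling, this strategy is optimal on every transitive graph.

Call a nondecreasing function $F$ *negligible* for $G$ if
$$nF(Cn)/v(n)\to0\qquad\text{for every integer }C\ge1.$$
A *rescaling* of $f$ is a budget with partial sums $CF(Cn)$, for some integer $C\ge1$. For nondecreasing $f$, the rescalings are equivalent to $f$ in the sense in which containment is a quasi-isometry invariant [11]. We say that $f$ *suffices for $G$* if $G$ has containment for some rescaling of $f$.

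**Corollary 2.** *Let $G$ and $H$ be transitive graphs.*

*(a) A budget $f$ suffices for $G$ if and only if $F$ is not negligible.*

*(b) The same budgets suffice for $G$ and $H$ if and only if their growth functions are equivalent.*

*(c) For $f(n)=\lfloor\exp(n^\beta)\rfloor$ with $\beta>0$, containment holds if $\beta>\alpha(G)$ and fails if $\beta<\alpha(G)$.*

For the first Grigorchuk group, Bartholdi [5] and Erschler–Zheng [12] proved that $\log\log v(n)/\log n$ tends to $\alpha_0=\log2/\log\lambda_0=0.7674\ldots$, where $\lambda_0$ is the positive root of $X^3-X^2-2X-4$. Its critical exponent is therefore $\alpha_0$, and both parts of the question in [1] have a negative answer.

Under subexponential growth, a budget that is too small to contain the fire is also too small to save much from it.

**Theorem 3.** *Let $G$ be a transitive graph of subexponential growth, and let $F$ be negligible.*

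*(a) $G$ does not have strong $f$-retainment.*

*(b) If $\alpha(G)<1$, or if $F(n)=O(\exp(n^\beta))$ for some $\beta<1$, then $G$ does not have $f$-retainment.*

Thus, under subexponential growth, strong retainment and containment are equivalent up to rescaling, and all three properties have critical exponent $\alpha(G)$. Free groups show that the growth hypothesis cannot be dropped.

The method also applies to coarse separation in the sense of Bensaid, Genevois and Tessera [6]. Write $Z^{+b}$ for the $b$-neighbourhood of a set $Z$. A family $\mathcal Z$ of vertex sets *coarsely separates* $G$ if there is a $b$ with the following property: for every $D$ there is $Z\in\mathcal Z$ such that at least two components of $G\setminus Z^{+b}$ contain points at distance at least $D$ from $Z$. The growth of the family is
$$v_{\mathcal Z}(n)=\sup_{z\in Z\in\mathcal Z}|Z\cap B(z,n)|.$$
It is shown in [6] that separating a nilpotent Lie group of growth degree $d$ requires growth of degree at least $d-1$.

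**Theorem 4.** *A transitive graph of subexponential growth is not coarsely separated by any family whose growth is negligible.*

Hyperplanes show that this is sharp in $\mathbb Z^d$. In general it is sharp up to the factor $n$, because the family of all spheres coarsely separates and has growth at most $v$.

**Corollary 5.** *A finitely generated group of subexponential growth is virtually nilpotent if it has retainment with a polynomial budget, or if it is coarsely separated by a family of polynomial growth.*

An infinite finitely generated nilpotent group has the form $N\rtimes\mathbb Z$, with $N$ finitely generated and nilpotent. So Corollary 5 gives a positive answer, for groups of subexponential growth, to [7, Question 1.6]: does coarse separation by a family of polynomial growth force a virtual splitting over a subgroup of polynomial growth?

Finally, trees of the kind found in [3] exist in every group. A rooted tree is *spherically symmetric* if the number of children of a vertex depends only on its depth. Its exponent $\alpha(T)$ is defined using balls about the root in the metric of the tree.

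**Theorem 6.** *Every Cayley graph $G$ of an infinite finitely generated group contains a spherically symmetric subtree $T$ with $\alpha(T)=\alpha(G)$.*

For spherically symmetric trees, the intermediate branching number of [3] equals the lower growth exponent. Thus $T$ has the largest intermediate branching number that the growth of $G$ allows.

**Method.** The proof in [1] applies an isoperimetric inequality in every round. We instead let the fire run for as long as it has already burned, along a random geodesic from a random burning vertex. The randomness of the starting point makes the geodesic hard to block. The randomness of the endpoint produces a much larger fire, and the step can be repeated. The averaging is related to the proof of the Coulhon–Saloff-Coste inequality [8]. The proofs of the four theorems are self-contained.

## 2. Random geodesics

For positive integers $m,n$ we have
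$$v(m+n)\le v(m)v(n),\tag{2.1}$$
$$\frac{v(n)}n\ge\frac{v(m)}{4m}\quad\text{if }n\ge m.\tag{2.2}$$
For (2.2), take the balls of radius $m$ centred at positions $0,3m,6m,\dots$ on a geodesic ray from $o$. They are disjoint, and at least $n/(4m)$ of them lie in $B(n)$. In particular, $v(4jm)\ge jv(m)$ for every positive integer $j$.

If $F$ is negligible, then for each integer $C$ we have $CnF(Cn)\le v(n)$ for all large $n$. Applying this with $C=16$ at $\lfloor n/4\rfloor$ gives
$$2nF(n)\le v(n/4)\quad\text{for all large }n.\tag{2.3}$$

In any play of the game, every $K_t$ is disjoint from every $W_n$. Moreover, for a path $x_0,\dots,x_j$,
$$x_0\in K_t\ \text{ and }\ x_k\notin W_{t+k}\ (1\le k\le j)\quad\Longrightarrow\quad x_j\in K_{t+j}.\tag{2.4}$$

For the rest of this section, $G$ is transitive and has subexponential growth.

Let $\mu_x$ be probability measures on the vertices such that $\mu_x(z)$ depends only on $d(x,z)$. Choose $z$ with law $\mu_x$, and then choose a uniformly random geodesic $\gamma^x=(\gamma_0^x,\gamma_1^x,\dots)$ from $x$ to $z$. The event $\{\gamma_k^x=w\}$ includes the requirement that the geodesic has length at least $k$.

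**Lemma 7.** *For every vertex $w$ and every $k\ge1$, we have $\sum_x\mathbb P(\gamma_k^x=w)\le1$.*

*Proof.* This is an instance of the mass-transport principle [14, Chapter 8], with a direct proof. The kernel $p(x,w)=\mathbb P(\gamma^x_k=w)$ is invariant under automorphisms, so $b=\sum_xp(x,w)$ does not depend on $w$. Also $\sum_wp(x,w)\le1$, and $p(x,w)=0$ when $d(x,w)>k$. Summing over $w\in B(n)$ gives $b\,v(n)\le v(n+k)$. Hence $b^j\le v(jk)$ for all $j$, and subexponential growth forces $b\le1$. ∎

Given a finite set $W$ and a set $A$ disjoint from it, let $A[r]$ be the set of vertices joined to $A$ by a path of length at most $r$ that avoids $W$.

**Lemma 8.** *Let $W$ be finite and let $r\ge1$ be an integer.*

*(a) If $A$ is finite, nonempty and disjoint from $W$, then some $x\in A$ satisfies*
$$|B(x,r)\setminus A[r]|\le\frac{r|W|}{|A|}\,v(r).$$

*(b) Let $\rho\le r$, and let $A,A'\subset B(\rho)\setminus W$ each have at least $N>0$ elements. If no path of length at most $2r$ avoiding $W$ joins $A$ to $A'$, then*
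$$N\,v(r-\rho)\le 2r|W|\,v(r).$$

*Proof.* (a) Let $\mu_x$ be uniform on $B(x,r)$. By Lemma 7,
$$\sum_{x\in A}\mathbb P(\gamma^x\text{ meets }W)\le\sum_{k=1}^r\sum_{w\in W}\sum_{x\in A}\mathbb P(\gamma_k^x=w)\le r|W|.$$
So some term on the left is at most $r|W|/|A|$. If $\gamma^x$ avoids $W$, its endpoint lies in $A[r]$.

(b) Choose $x\in A$ and $x'\in A'$ as in (a). The sets $A[r]$ and $A'[r]$ are disjoint. Hence every vertex of $B(r-\rho)$ lies in $B(x,r)\setminus A[r]$ or in $B(x',r)\setminus A'[r]$. ∎

## 3. Containment

**Proposition 9.** *Let $G$ be transitive of subexponential growth, and let $m\ge1$ be an integer. Suppose that a play satisfies $|K_0|\ge v(m)$, and that $2n|W_n|\le v(n/4)$ for all $n\ge m$. Then $|K_n|\ge\frac12v(n/4)$ for all $n$.*

*Proof.* We show that $|K_t|\ge\frac12v(t/2)$ for $t=m,2m,4m,\dots$. This is clear for $t=m$. If it holds for $t$, then
$$t|W_{2t}|\le\tfrac14v(t/2)\le\tfrac12|K_t|.$$
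Apply Lemma 8(a) with $A=K_t$, $W=W_{2t}$ and $r=t$. It gives $|A[t]|\ge\frac12v(t)$, and $A[t]\subset K_{2t}$ by (2.4). This completes the induction.

For $n\ge m$, take $t$ in this sequence with $t\le n<2t$. Then $|K_n|\ge\frac12v(t/2)\ge\frac12v(n/4)$. For $n<m$ the claim is trivial. ∎

**Proof of Theorem 1.** (a) If $G$ has subexponential growth, apply Proposition 9 with $K_0=B(m)$ for a large $m$.

Otherwise $\omega=\lim v(n)^{1/n}>1$, and the hypothesis gives $F(n)=O(\omega^{n/2})$. For Cayley graphs this case follows from [13]. The following argument covers all transitive graphs.

Fix $\mu\in(\sqrt\omega,\omega)$, choose $r$ with $\sum_{j\ge1}F(j)\mu^{-r-j}\le\frac12$, and let $K_0=B(r)$. Suppose that some strategy makes $K=\bigcup_n K_n$ finite. For $z\notin K$, let $w$ be the first vertex outside $K$ on a geodesic from $o$ to $z$. Write $d(o,w)=r+j$, so that $j\ge1$. The earlier vertices of the geodesic are never protected, so (2.4) forces $w\in W_j$. Counting the possible $z\in B(n)$ gives
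$$v(n)\le|K|+\sum_{j=1}^{n-r}F(j)\,v(n-r-j).$$
By induction, $v(n)\le2|K|\mu^n$ for all $n$. This contradicts $\mu<\omega$.

(b) Choose $n$ with $K_0\subset B(n/2)$ and $nF(n)\ge2v(2n)$. There are at least $n/2$ integers in $[3n/2,2n]$. So some sphere about $o$ with radius in this interval has at most $2v(2n)/n\le F(n)$ vertices. The fire does not reach this sphere in the first $n-1$ rounds. We can therefore protect all of it during the first $n$ rounds. ∎

**Proof of Corollary 2.** (a) If $F$ is negligible, so is each of its rescalings. By (2.3) and Theorem 1(a), $f$ does not suffice.

If $F$ is not negligible, there are $C$ and $\varepsilon>0$ with $nF(Cn)\ge\varepsilon v(n)$ for infinitely many $n$. Putting $k=\lfloor n/2\rfloor$, we get $3kF(3Ck)\ge\varepsilon v(2k)$ for infinitely many $k$. Theorem 1(b) then applies to any rescaling with constant at least $\max(3C,6/\varepsilon)$.

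(b) As usual, $v_H\preceq v_G$ means that $v_H(n)\le Cv_G(Cn)$ for some $C$ and all $n$. Equivalent growth functions have the same negligible functions, so one direction follows from (a).

Conversely, suppose that $v_H\not\preceq v_G$. For each $j\ge1$, choose $n_j\ge1$ with $v_H(n_j)>jv_G(jn_j)$. Put $m_j=jn_j$ and
$$F(n)=\max\{\lfloor v_G(m_j)/m_j\rfloor:m_j\le n\},\qquad\max\emptyset=0.$$
This is the sequence of partial sums of a budget. Since $m_jF(m_j)\ge\frac12v_G(m_j)$, it is not negligible for $G$.

On the other hand,
$$v_H(n_j)/n_j\ge j^2v_G(m_j)/m_j\ge j^2,$$
so $v_H(n)/n\to\infty$ by (2.2). Fix integers $J\ge C$. If $j\ge J$ and $m_j\le Cn$, then $n_j\le n$, and (2.2) gives $v_G(m_j)/m_j\le4J^{-2}v_H(n)/n$. The terms with $j<J$ are bounded. Hence $\limsup nF(Cn)/v_H(n)\le4J^{-2}$. As $J$ is arbitrary, $F$ is negligible for $H$. By (a), this budget suffices for $G$ but not for $H$.

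(c) If $\beta<\alpha(G)$, then $F$ is negligible. If $\alpha(G)<\beta'<\beta$, then $v(2n)\le\exp((3n)^{\beta'})$ for infinitely many $n$, and Theorem 1(b) applies. ∎

## 4. Retainment and separation

Throughout this section, $G$ is transitive of subexponential growth. Call a play *runaway* if $n\mapsto|W_n|$ is negligible and $|K_n|\ge\frac12v(n/4)$ for all $n$. In a runaway play, $|K_{32m}|\ge v(m)$ by (2.2). Since $K_{32m}\subset B(40m)$ for large $m$,
$$|K_{40m}\cap B(40m)|\ge v(m)\quad\text{for all large }m.\tag{4.1}$$
In the next two propositions, $F$ is any negligible function with $|W_n|\le F(n)$.

**Proposition 10.** *Suppose that $U$ has full growth in some runaway play. Then:*

*(a) $\alpha(G)=1$.*

*(b) With $\varphi(n)=\log(2+nF(7n))$, there is a constant $C$ such that, for all large $n$,*
$$\ell(n)\le C\sum_{j\ge0}2^{-j}\varphi(2^jn).$$

*Proof.* Fix integers $L\ge40$ and $m_0\ge1$ such that both $K_{Lm}\cap B(Lm)$ and $U\cap B(Lm)$ have at least $v(m)$ elements for all $m\ge m_0$. Given $m\ge m_0$ and a time $t\ge Lm$ with $F(t)\le v(m)/2$, put
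$$W=W_t,\qquad A=K_{Lm}\cap B(Lm),\qquad A'=(U\cap B(Lm))\setminus W.$$
Both $A$ and $A'$ are disjoint from $W$ and have at least $v(m)/2$ elements. By (2.4),
$$\text{no path of length at most }t-Lm\text{ avoiding }W\text{ joins }A\text{ to }A'.\tag{4.2}$$

(a) Fix an integer $J\ge2$. Let $m$ be even and put $t=5JLm$. By negligibility, $4tF(t)\le e^{-1}v(m/2)$ for all large $m$. For $J<j\le2J$, apply Lemma 8(b) with $\rho=Lm$ and $r=jLm$. Its hypothesis holds by (4.2), and it gives
$$v(m)\,v((j-1)Lm)\le e^{-1}v(m/2)\,v(jLm).$$
Write $D(m)=\ell(m)-\ell(m/2)\ge0$. Taking logarithms and summing over $j$, we obtain
$$D(2JLm)\ge J(D(m)+1)$$
for all large even $m$. Iterating from one such $m$ gives $\ell((2JL)^im)\ge J^i$ for all $i\ge1$. Since $\ell$ is nondecreasing, $\alpha(G)\ge\log J/\log(2JL)$. Now let $J\to\infty$.

(b) Let $n$ be large. Put $t=7n$ and $M=4nF(7n)$, and let $m\ge m_0$ be least with $v(m)\ge M$. Then
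$$v(m)\le\max\{v(m_0),v(1)M\}.$$
Negligibility gives $m=o(n)$, so we may assume that $3Lm\le n$.

We have $|A|,|A'|\ge2n|W|$. By Lemma 8(a), the sets $A[n]$ and $A'[n]$ each have at least $v(n)/2$ elements. They lie in $B(n+Lm)\setminus W$.

Put $r=2n+Lm$. A path of length at most $2r$ between these two sets that avoids $W$ would extend to such a path from $A$ to $A'$, of length at most $6n+2Lm\le t-Lm$. This is excluded by (4.2). So Lemma 8(b) and (2.1) give
$$v(n)^2\le4rF(7n)\,v(2n+Lm)\le3M\,v(m)^L\,v(2n).$$
Thus $\ell(n)\le\frac12\ell(2n)+C\varphi(n)$ for a constant $C$ and all large $n$. Iterate this inequality. The remainder $2^{-i}\ell(2^in)$ tends to zero by subexponential growth. ∎

To treat graphs with $\alpha(G)=1$, we replace uniform measures on balls by exponential weights, as in Patterson's construction of boundary measures. For $\lambda>0$, let
$$\pi_x^\lambda(z)=e^{-\lambda d(x,z)}/Q_\lambda,\qquad Q_\lambda=\sum_ze^{-\lambda d(o,z)}.$$
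These are probability measures, by subexponential growth and transitivity.

**Proposition 11.** *If $\alpha(G)=1$, there is a sequence $\lambda_i\to0$, depending only on $G$, such that $\pi_o^{\lambda_i}(U)\to0$ for every runaway play.*

*Proof.* Infinitely many integers $s$ satisfy $\ell(81s)\ge9\ell(s)$. Otherwise $\ell(81^is)\le9^i\ell(s)$ for some $s$ and all $i$, which would give $\alpha(G)\le1/2$. Let $s\to\infty$ through these integers, and put
$$a=\ell(s),\qquad R=40\cdot81s,\qquad\lambda=2a/R.$$
Then $a\to\infty$ and $\lambda\to0$.

Fix a runaway play and let $s$ be large. By (4.1), the set $A=K_R\cap B(R)$ has at least $v(81s)\ge e^{9a}$ elements. By negligibility and (2.1),
$$jR\,F(jR)\le v(js)\le e^{ja}\qquad\text{for all }j\ge1.$$

Choose $x$ uniformly in $A$, then $z$ with law $\pi_x^\lambda$, and then a uniformly random geodesic $\gamma$ from $x$ to $z$. We bound $\mathbb P(\gamma_k=w)$ in two ways. Lemma 7 gives the bound $1/|A|$. Also, $\gamma_k=w$ implies $d(x,z)=k+d(w,z)$. So for each fixed $x$, the probability is at most
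$$\sum_ze^{-\lambda(k+d(w,z))}/Q_\lambda=e^{-\lambda k}.$$
Therefore
$$\mathbb P(\gamma_k=w)\le\min\{e^{-9a},e^{-\lambda k}\}.$$

If $z\in U$, then (2.4) gives $\gamma_k\in W_{R+k}$ for some $k\ge1$. Group the values of $k$ into the intervals $((j-1)R,jR]$. Using $e^a\ge2$, we get
$$\begin{aligned}
\mathbb P(z\in U)&\le\sum_{j\ge1}R\,F((j+1)R)\min\{e^{-9a},e^{-2(j-1)a}\}\\
&\le\sum_{j=1}^5e^{(j-8)a}+\sum_{j\ge6}e^{(3-j)a}\le7e^{-3a}.
\end{aligned}$$
For every $x\in A$ we have $\pi_o^\lambda\le e^{\lambda R}\pi_x^\lambda=e^{2a}\pi_x^\lambda$. Hence $\pi_o^\lambda(U)\le7e^{-a}$, which tends to zero. ∎

**Proof of Theorem 3.** By (2.3) and Proposition 9, if $K_0$ is a large enough ball, then every strategy with budget $f$ produces a runaway play. Fix such a play.

(a) Suppose that $c=\liminf|U\cap B(n)|/v(n)>0$. Then $U$ has full growth, so $\alpha(G)=1$ by Proposition 10(a). Summation by parts gives
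$$\pi_o^\lambda(U)=\frac{\sum_{n\ge0}e^{-\lambda n}|U\cap B(n)|}{\sum_{n\ge0}e^{-\lambda n}v(n)}.$$
The denominator tends to infinity as $\lambda\to0$. Hence $\liminf_{\lambda\to0}\pi_o^\lambda(U)\ge c$, which contradicts Proposition 11.

(b) Suppose that $U$ has full growth. Proposition 10(a) gives $\alpha(G)=1$, which settles the first case. In the second case we may take $0<\beta<1$, and then $\varphi(n)=O(n^\beta)$. Proposition 10(b) gives $\ell(n)=O(n^\beta)$, which contradicts $\alpha(G)=1$. ∎

**Proof of Theorem 4.** Suppose that $\mathcal Z$ has negligible growth and coarsely separates $G$ with an integer constant $b$. For every $Z\in\mathcal Z$ and every vertex $x$,
$$|Z^{+b}\cap B(x,n)|\le v(b)\,v_{\mathcal Z}(2n+2b)=:\Phi(n).$$
The function $\Phi(2n)$ is negligible. By (2.3), there is $m$ such that $2n\Phi(2n)\le v(n/4)$ for all $n\ge m$.

Choose $Z\in\mathcal Z$ and vertices $x_1,x_2$ in different components of $G\setminus Z^{+b}$, both at distance greater than $b+m$ from $Z$. For $i=1,2$, consider the play
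$$K_0=B(x_i,m),\qquad W_n=Z^{+b}\cap B(x_i,m+n).$$
Each vertex of $Z^{+b}$ is protected before the fire can reach it. So the fire stays in the component of $x_i$. By Proposition 9, both plays are runaway.

The two burnt sets are disjoint, and each has full growth by (4.1). So the unburnt set of either play has full growth, and Proposition 10(a) gives $\alpha(G)=1$. By Proposition 11, both burnt sets have $\pi_o^{\lambda}$-measure tending to $1$ along the same sequence of values of $\lambda$. This is impossible for disjoint sets. ∎

**Proof of Corollary 5.** We may assume that the group is infinite. By Theorem 3(b) or Theorem 4, some polynomial is not negligible. Hence $v(n)\le Cn^d$ for some $C,d$ and infinitely many $n$. By Gromov's theorem, in the form proved by van den Dries and Wilkie [10], a finitely generated group with this property is virtually nilpotent. ∎

## 5. Spherically symmetric trees

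Consider a finite rooted tree whose leaves all have the same depth. Call it *symmetric with $h$ forks* if there are $h$ levels at which every vertex has two children, and every other non-leaf has one child. We call these $h$ levels the *forking levels*. Such a tree has $2^h$ leaves.

The next lemma is a version of the order-shattering proof of the Sauer–Shelah lemma [4]; see also [16].

**Lemma 12.** *Let $T$ be a rooted tree with $N$ leaves, all at depth $r\ge1$, in which each vertex has at most $\Delta$ children. Then $T$ contains a symmetric tree with the same root and depth, and with at least $\log N/\log(1+\Delta r)$ forks.*

*Proof.* Let $\mathcal S(T)$ be the family of sets of forking levels of such symmetric subtrees. We show by induction on $r\ge0$ that
$$N\le\sum_{S\in\mathcal S(T)}\Delta^{|S|}.$$
The case $r=0$ is trivial.

For $S\subset\{1,\dots,r-1\}$, let $n_S\le\Delta$ be the number of children of the root whose descendant trees realize $S$, with levels numbered as in $T$. By induction, $N\le\sum_Sn_S\Delta^{|S|}$. If $n_S=1$, then $S\in\mathcal S(T)$. If $n_S\ge2$, then $S\cup\{0\}\in\mathcal S(T)$, and this set contributes $\Delta^{|S|+1}\ge n_S\Delta^{|S|}$. This proves the inequality.

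If $h$ is the largest size of a member of $\mathcal S(T)$, then $N\le\sum_{i\le h}(\Delta r)^i\le(1+\Delta r)^h$. ∎

**Proof of Theorem 6.** Edges are given by right multiplication, so left translations are automorphisms. Every subtree has exponent at most $\alpha=\alpha(G)$. If $\alpha=0$, a ray will do, so assume that $\alpha>0$.

Put $\ell_k=\ell(2^k)$. Then $\ell_{k+1}\le2\ell_k$, and $\ell_k\ge2^{\alpha k/2}$ for large $k$. We work with $k\ge k_0$, where $k_0$ is large. The positive constants $c,c'$ below do not depend on $k_0$.

*Step 1: a tree at each scale.* Some sphere about the identity, of radius at most $2^k$, has at least $v(2^k)/(2^k+1)$ vertices. Apply Lemma 12 to the union of the paths to this sphere in a breadth-first spanning tree. We obtain a symmetric tree $T_k\subset G$ with root $1$, depth at most $2^k$, and at least $c\ell_k/k$ forks.

Write $T_k(y)$ for the tree of descendants of $y$, including $y$. Write $[y,z]_k$ for the path from $y$ to $z$ in $T_k$.

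*Step 2: matching consecutive scales.* We choose vertices $y_k\in T_k$ inductively, starting from $y_{k_0}=1$, so that $T_k(y_k)$ has at most $k$ fewer forks than $T_k$.

Let $z$ be a leaf of $T_k(y_k)$. The path $[y_k,z]_k$ has fewer than $2^{k+1}$ vertices. There are $2^{k+1}$ vertices just after the $(k+1)$st forking level of $T_{k+1}$, and their descendant trees are disjoint. So one of these vertices, $y(z)$, satisfies
$$zT_{k+1}(y(z))\cap[y_k,z]_k=\emptyset.\tag{5.1}$$
Let $q(z)$ be the last vertex of the path $z[1,y(z)]_{k+1}$ that lies on $[y_k,z]_k$. Follow $[y_k,z]_k$ from $y_k$ to $q(z)$, and then follow $z[1,y(z)]_{k+1}$ to its end. Let $\delta(z)$ be the length of this path, so that $1\le\delta(z)\le3\cdot2^k$.

The pair $(y(z),\delta(z))$ takes at most $6\cdot4^k$ values. Let $(y_{k+1},\delta_k)$ be its most frequent value. This value occurs for at least $2^{c\ell_k/k-k}/(6\cdot4^k)$ leaves. Apply Lemma 12 to the union of the paths from $y_k$ to these leaves. It gives a symmetric tree $T_k^*\subset T_k(y_k)$, rooted at $y_k$, with
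$$h_k\ge c'\ell_k/k^2$$
forks. Every leaf $z$ of $T_k^*$ satisfies $y(z)=y_{k+1}$ and $\delta(z)=\delta_k$.

*Step 3: random concatenation.* Put $s_k=\min_{j\ge k}\lfloor\ell_j/j^4\rfloor$. This sequence is nondecreasing, and
$$1\le s_k\le h_k/2,\qquad\liminf_{k\to\infty}k^{-1}\log_2s_k\ge\alpha.$$
We keep the first $s_k$ forks of $T_k^*$ and use the others as a source of randomness.

A *word of generation $k$* is a sequence $u=(i_{k_0},\dots,i_k)$ with $1\le i_j\le2^{s_j}$. The empty word has generation $k_0-1$. The parent $u^-$ of $u$ is obtained by deleting its last letter.

Number the $2^{s_k}$ vertices just after the $s_k$th forking level of $T_k^*$. Independently for each nonempty word $u$ of generation $k$, let $z_u$ be a uniformly random leaf of $T_k^*$ descending from the vertex numbered $i_k$. There are at least $2^{h_k/2}$ choices for $z_u$. Define
$$g_\emptyset=1,\qquad g_u=g_{u^-}z_u,\qquad\Gamma_u=g_{u^-}[1,z_u]_k.$$
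We claim that, with positive probability, all distinct nonempty words $u,u'$ satisfy
$$\Gamma_u\cap\Gamma_{u'}=\emptyset\quad\text{unless they are siblings, or parent and child.}\tag{5.2}$$

Consider a pair that is not one of these exceptions. Say $u$ has generation $k$ and $u'$ has generation at most $k$. Then $k>k_0$, and $u^-$ is not a prefix of $u'$. Condition on all variables except $z_{u^-}$. This fixes $\Gamma_{u'}$, while
$$\Gamma_u=g_{u^{--}}\,z_{u^-}\,[1,z_u]_k.$$
At most $(2^k+1)^2$ values of $z_{u^-}$ make the two paths meet.

There are at most $2^{ks_k+1}$ nonempty words of generation at most $k$. So (5.2) fails with probability at most
$$\sum_{k>k_0}2^{2ks_k+2}\,(2^k+1)^2\,2^{-h_{k-1}/2}.$$
Here $ks_k\le\ell_k/k^3$, whereas $h_{k-1}\ge c'\ell_k/(2k^2)$. The sum is therefore less than $1$ when $k_0$ is large. Fix an outcome that satisfies (5.2).

*Step 4: removing the overlaps.* For a word $a$ of generation $k-1$, put
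$$\Sigma_a=g_a[1,y_k]_k,\qquad Y_a=\bigcup_{u:\,u^-=a}g_a[y_k,z_u]_k,\qquad H_a=\Sigma_a\cup Y_a=\bigcup_{u:\,u^-=a}\Gamma_u.$$
The tree $H_a\subset g_aT_k$ consists of the stem $\Sigma_a$ followed by $Y_a$. The tree $Y_a$ is symmetric with $s_k$ forks, and its forking levels depend only on $k$.

For a child $u$ of $a$, let $\tau_u$ be the part of $\Gamma_u$ strictly after the last forking level of $Y_a$. It consists exactly of the vertices of $\Gamma_u$ that lie on no sibling's path.

By (5.2), the trees $H_a$ and $H_b$ of two distinct words are disjoint unless one word is the parent of the other. Also by (5.2), $H_u$ meets $H_{u^-}$ only in $\tau_u$. By (5.1), $Y_u$ is disjoint from $\tau_u$. The last vertex of $\Sigma_u$ on $\tau_u$ is $q_u=g_{u^-}q(z_u)$.

For every nonempty word $u$, remove from $H_u$ the part of $\Sigma_u$ before $q_u$, and remove from $H_{u^-}$ the part of $\tau_u$ after $q_u$. No fork is lost. The trimmed trees $H_u$ and $H_{u^-}$ now have exactly the vertex $q_u$ in common. So the union $T$ of all the trimmed trees is a tree, which we root at $1$.

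The forking vertices of the trees $Y_a$ have two children in $T$, and all other vertices have one. For every word $u$ of generation $k$, the root of $Y_u$ is at distance $\delta_k$ in $T$ from the root of $Y_{u^-}$. Hence $T$ is spherically symmetric.

The roots of the trees $Y_u$ of generation $k$ have depth $\sum_{j=k_0}^k\delta_j\le6\cdot2^k$, and there are at least $2^{s_k}$ of them. Therefore
$$\alpha(T)\ge\liminf_{k\to\infty} k^{-1}\log_2s_k\ge\alpha.\qquad∎$$

## 6. What remains

We do not claim that the dilation constants $1/4$ and $2$ in Theorem 1 are optimal.

Under subexponential growth, one case of ordinary retainment is not fully decided here: $\alpha(G)=1$, with a negligible budget that is not $O(\exp(n^\beta))$ for any $\beta<1$. Proposition 10(b) gives a necessary condition for retainment in that range. The results on containment, strong retainment and coarse separation have no such exception.
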